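\documentclass[12pt]{iopart}
\usepackage{amssymb}
\usepackage{iopams}

\begin{document}

\title{Phase Estimation from the Density of a Multi-Well Interference Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how precisely a phase can be read from the one-body density of $N$ bosons released from $M$ equally spaced wells. The best scaling known so far, obtained for two wells, is $\Delta\theta\propto N^{-2/3}$. We prove that the optimum over all input states and all density-based estimators scales as $N^{-(2M-2)/(2M-1)}$. Three wells thus give $N^{-4/5}$ and four give $N^{-6/7}$, with no need to measure any correlation function. This scaling is reached by squeezing a condensate whose pattern has a dark fringe of the highest possible order. Finally, we let the number of wells grow. We find that the density attains the Heisenberg limit of the whole array, up to a constant factor, if and only if $M$ is at least of the order of $\ln N$.
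\end{abstract}
\maketitle

\section{Introduction}

An atom interferometer converts a force into a relative phase $\theta$ between matter waves \cite{cronin}. With $N$ uncorrelated atoms the error $\Delta\theta$ scales at best as $N^{-1/2}$, and entanglement can reduce it to the Heisenberg scaling $N^{-1}$ \cite{review}. If the waves are Bose-Einstein condensates held in separate wells, the simplest readout is to open the trap and record the density of the fringes. It is natural to ask how much of the gain from entanglement survives such a readout.

Chwede\'nczuk, Piazza and Smerzi studied this question for two wells \cite{cps10,cps11}. They showed that the $N$-th order correlation function of the positions can reach the Heisenberg limit. Treating the detector bins as independent, they also concluded that a fit to the density is bounded by the shot-noise, and that correlations of order $\sqrt N$ are needed to do better. Together with Hyllus, they later included the correlations between the bins \cite{chps12}. The fit then benefits from phase squeezing until the loss of fringe visibility takes over, and Gaussian states give $\Delta\theta\propto N^{-2/3}$.

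A lattice of $M$ wells was considered in \cite{cps13}. There the Heisenberg limit for $m$ repetitions was shown to be
\begin{equation*}
\Delta\theta_{HL}=\frac{1}{\sqrt m\,N(M-1)}.
\end{equation*}
The fit was found to retain the geometrical factor $1/M$, and to improve further with correlated states treated in the Gutzwiller approximation. With a continuum of modes, the center-of-mass of suitably entangled particles is known to reach the Heisenberg scaling \cite{glm,tsang}. To our knowledge, however, no exponent better than $2/3$ has been established for the density of a fixed number of wells.

Here we determine this exponent for every $M$. Let $\Delta\theta_{opt}$ be the best sensitivity, for large $m$, over all $N$-atom states and all estimators based on the one-body density. We prove that for all $N\geq1$ and $M\geq2$,
\begin{eqnarray}
\Delta\theta_{opt}\leq C\,N^{\frac1{2M-1}}\,\Delta\theta_{HL},\label{res1}\\
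\Delta\theta_{opt}\geq c_M\,N^{\frac1{2M-1}}\,\Delta\theta_{HL},\label{res2}\\
\Delta\theta_{opt}\geq c\,N^{\frac1{2M+12}}\,\Delta\theta_{HL}.\label{res3}
\end{eqnarray}
The positive constants $C$ and $c$ are absolute, and $c_M$ depends only on $M$. The first two bounds give $\Delta\theta_{opt}\sim N^{-(2M-2)/(2M-1)}$ for a fixed number of wells. The first and the third show that $\Delta\theta_{opt}/\Delta\theta_{HL}$ stays bounded exactly when $\ln N/M$ does. The length of the array is already contained in $\Delta\theta_{HL}$, so the improvement is not geometrical.

The paper is organized as follows. Section \ref{model} defines the estimation problem and collects the tools. In Section \ref{dark} we construct the states and the estimator that give Eq.(\ref{res1}). Section \ref{fixed} proves Eq.(\ref{res2}), and Section \ref{many} proves Eq.(\ref{res3}). The longer calculations are given in the Appendices.

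\section{The model}
\label{model}

We write $n=M-1$ and start from the field operator $\hat\Psi(x)=\sum_{j=0}^n\psi_j(x)\hat a_j$. The $\psi_j$ belong to a family of orthonormal translates of one wave-packet, such as the Wannier functions. The phase is imprinted by $e^{-i\theta\hat J}$ with $\hat J=\sum_jj\,\hat a_j^\dagger\hat a_j$. The atoms then expand freely and are all detected.

In the far field $\psi_j(x)=\tilde\psi(x)e^{ij\kappa x}$, with a common envelope $\tilde\psi$. We call $\varphi=\kappa x$ (mod $2\pi$) the fringe coordinate. Orthonormality means that $\int dx\,|\tilde\psi|^2e^{ij\kappa x}=\delta_{j0}$ for all integers $j$, so the envelope induces the uniform measure $d\varphi/2\pi$. Integrals without a differential, norms and sizes $|E|$ of subsets of the circle refer to this measure. Each atom lives in the space
\begin{equation*}
V=\mathrm{span}\{1,e^{i\varphi},\ldots,e^{in\varphi}\}.
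\end{equation*}
We denote the orthogonal projector onto $V$ by $P$ and set $Q=1-P$. A pure input state is a normalized symmetric function $\Xi\in V^{\otimes N}$, and the probability density of the fringe coordinates is $|\Xi(\varphi_1-\theta,\ldots,\varphi_N-\theta)|^2$.

An estimator based on the one-body density is a smooth function of the histogram of positions averaged over $m$ shots. For large $m$ it can be linearized. It is then equivalent to inferring $\theta$ from the mean of $A=\sum_{i=1}^Nf(x_i)$, with a real weight $f$, and its sensitivity is
\begin{equation}\label{sens}
\Delta^2\theta=\frac1m\frac{\Delta^2A}{(\partial_\theta\langle A\rangle)^2}.
\end{equation}
The least-squares and likelihood fits of \cite{cps11,chps12,cps13} correspond to particular weights. We allow any $f$ that is square integrable with respect to the density.

Given the fringe coordinates, the positions $x_i$ are independent, and their distribution depends neither on the state nor on $\theta$. Averaging $f$ over this distribution preserves $\langle A\rangle$ and cannot increase $\Delta^2A$. We may therefore take $f=f(\varphi)$. Since $\theta$ only shifts the pattern, we set $\theta=0$. In terms of the normalized one-body density $\rho(\varphi)$,
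\begin{equation}\label{slope}
\partial_\theta\langle A\rangle=-N\int f\rho'.
\end{equation}
Let $F$ be the smallest number such that $(\partial_\theta\langle A\rangle)^2\leq F\Delta^2A$ for all states and weights. Then $\Delta\theta_{opt}=1/\sqrt{mF}$. By the Cauchy-Schwarz inequality and the concavity of the variance, it is enough to consider pure states. The Heisenberg limit is the bound $F\leq N^2n^2$.

Multiplication by $f$ does not preserve $V$. Define $\hat f=PfP$ and the collective operator $\hat A=\sum_i\hat f_i$. The vector $A\Xi$ consists of $\hat A\Xi$ and of $N$ mutually orthogonal terms, each with exactly one atom outside $V$. Hence, for any number $s$,
\begin{equation}\label{split}
\|(A-s)\Xi\|^2=\|(\hat A-s)\Xi\|^2+N\|Q_1f(\varphi_1)\Xi\|^2.
\end{equation}
Squeezing reduces the first term. The second is the noise added by the position measurement.

We will use three tools. First, every $p\in V$ satisfies $\|p'-inp/2\|\leq n\|p\|/2$. For any real function $g$ this gives
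\begin{equation}\label{one}
\Big|\int g\,(|p|^2)'\Big|\leq n\,\|gp\|\,\|p\|.
\end{equation}

Second, the Tur\'an-Nazarov inequality \cite{nazarov} states that $\sup|p|\leq(14/|E|)^n\sup_E|p|$ for $p\in V$ and measurable $E$. We apply it to the part of $E$ where $|p|^2\leq2\|p1_E\|^2/|E|$, which is at least half of $E$, and obtain
\begin{equation}\label{remez}
\|p\|\leq\Lambda\,\|p1_E\|\quad\mathrm{if}\quad|E|\geq\textstyle\frac12,\qquad\Lambda=2\cdot56^n.
\end{equation}

Third, we need a filter. Let $q_w(v)=w^{-1}\cos^2(\pi v/2w)$ for $|v|\leq w$, and zero elsewhere. The real function $b_w(y)=(2\pi)^{-1/2}\int dv\sqrt{q_w(v)}\,e^{ivy}$ satisfies
\begin{equation}\label{moments}
\int dy\,b_w^2(y)=1,\qquad\int dy\,y^2b_w^2(y)=\frac{\pi^2}{4w^2}.
\end{equation}
For a self-adjoint operator $X$ and a vector $\xi$, the Plancherel theorem gives
\begin{equation}\label{planch}
\int ds\,b_w(X-s)|\xi\rangle\langle\xi|b_w(X-s)=\int dv\,q_w(v)\,e^{ivX}|\xi\rangle\langle\xi|e^{-ivX}.
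\end{equation}
Below, $C$ denotes absolute constants that may change from line to line. The symbol $\lesssim_M$ denotes an inequality up to a factor depending only on $M$.

\section{Estimation via a dark fringe of high order}
\label{dark}

We begin with a condensate whose amplitudes in the wells are binomial,
\begin{equation*}
\chi_0=\frac1{\sqrt Z}\left(\frac{1+e^{i\varphi}}2\right)^n,\qquad Z=4^{-n}{2n\choose n}\geq\frac1{2\sqrt n}.
\end{equation*}
Its density is proportional to $\cos^{2n}(\varphi/2)$, so it has one zero of order $2n$ per period. The likelihood fit to this pattern uses the weight
\begin{equation*}
t=\tan\frac\varphi2=-i\,\frac{e^{i\varphi}-1}{e^{i\varphi}+1}.
\end{equation*}
Notice that $t^r\chi_0\in V$ for $r=0,\ldots,n$. Each additional well allows one more multiplication by $t$ before the atom leaves $V$. This is what suppresses the second term of Eq.(\ref{split}).

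We cut the weight off near the dark fringe, at a threshold $T\geq1$,
\begin{equation}\label{weight}
f=t\quad\mathrm{for}\quad|t|\leq T,\qquad f=T^2/t\quad\mathrm{for}\quad|t|>T.
\end{equation}
This function is Lipschitz on the circle, and $|f|\leq T$. Its derivative with respect to $\varphi$ is at least $\frac12$ for $|t|\leq T$ and at least $-T^2$ elsewhere. In \ref{app_modes} we show that the modes $\chi_v=e^{iv\hat f}\chi_0$ with $|v|\leq u=n/T$ satisfy
\begin{equation}\label{modes}
\|Qf\chi_v\|\leq T\delta,\qquad\|1_{|t|>T}\,\chi_v\|\leq\delta,
\end{equation}
where $\delta^2=2\sqrt n\,(n+2)^2e^{2n}\,T^{-2n-1}$.

As input states we take
\begin{equation}\label{state}
\Xi_s=b_u(\hat A-s)\,\chi_0^{\otimes N}.
\end{equation}
They result from an unsharp non-demolition measurement of $\hat A$ with outcome $s$, which is a standard way to generate squeezing \cite{kuzmich}. The probability density of the outcome is $\|\Xi_s\|^2$. By Eq.(\ref{planch}), the mixture of these states is the mixture of the condensates $\chi_v^{\otimes N}$ with weights $q_u(v)$.

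Averages over $s$ are therefore easy to evaluate. From Eqs (\ref{split}), (\ref{moments}) and (\ref{modes}),
\begin{equation}\label{var}
\fl\int ds\,\|(A-s)\Xi_s\|^2=\frac{\pi^2}{4u^2}+N\!\int dv\,q_u(v)\|Qf\chi_v\|^2\leq T^2\left(\frac{\pi^2}{4n^2}+N\delta^2\right).
\end{equation}
Integrating Eq.(\ref{slope}) by parts, we find for the slope
\begin{equation}\label{sig}
\fl\int ds\,\|\Xi_s\|^2\,\partial_\theta\langle A\rangle_s=N\!\int dv\,q_u(v)\int f'|\chi_v|^2\geq N\left(\frac12-2T^2\delta^2\right),
\end{equation}
where $\langle\cdot\rangle_s$ refers to the normalized state $\Xi_s$.

We now choose $T=T_0N^{1/(2n+1)}$. For a sufficiently large absolute constant $T_0$, we have $Nn^2\delta^2\leq1$ and $T^2\delta^2\leq\frac18$ for all $n$ and $N$. Expression (\ref{var}) is then at most $4T^2/n^2$, and expression (\ref{sig}) is at least $N/4$. By the definition of $F$, the integrand on the left of Eq.(\ref{sig}) is at most $\sqrt F\,\|(A-s)\Xi_s\|\,\|\Xi_s\|$. The Cauchy-Schwarz inequality gives
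\begin{equation}
F\geq\frac{N^2n^2}{64\,T^2}=\frac{n^2}{64\,T_0^2}\,N^{2-\frac2{2M-1}},
\end{equation}
which is Eq.(\ref{res1}). The same sensitivity is available at every value of $\theta$, with the weight shifted accordingly.

\section{Limit of the sensitivity for a fixed number of wells}
\label{fixed}

We now take an arbitrary state and weight, and rescale $f$ so that $\Delta^2A\leq1$. According to Eq.(\ref{slope}), we must bound $|\int f\rho'|$. For Eq.(\ref{res2}) we need to show that it is $\lesssim_M\eta$, where $\eta=N^{-1/(2M-1)}$. We may assume that $N$ is large compared with any function of $M$, since otherwise the Heisenberg limit suffices.

\subsection{Reduction to one atom}

A small variance of $A$ means that $e^{ivA}$ hardly changes the state. In particular, it must keep all the atoms inside $V$. For a normalized mode $\chi\in V$ we measure the failure to do so by the leakage
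\begin{equation*}
\ell_\chi(v)=\|Qe^{ivf}\chi\|,\qquad\epsilon_\chi^2(w)=\frac1{2w}\int_{-w}^wdv\,\ell_\chi^2(v).
\end{equation*}
Let $\mu$ be the Husimi distribution of $\Xi$ over the normalized modes. In \ref{app_husimi} we prove that for every $w>0$,
\begin{equation}\label{husimi}
\mu\left\{\chi:\ \epsilon_\chi^2(w)>\frac M{Nw^2}\right\}\leq16w^2.
\end{equation}
In particular, there is a mode $\chi$ with
\begin{equation}\label{good}
\epsilon_\chi^2(1/8)\leq64M/N.
\end{equation}

It will be enough to control $f$ on half of the circle. Suppose that $|f-f_0|\leq a$ on a set of size at least $\frac12$, for some constant $f_0$. Let $\xi$ be a normalized eigenmode of the one-body density matrix with a non-zero eigenvalue. Equation (\ref{remez}), applied to $P(f-f_0)\xi$, gives $\|(f-f_0)\xi\|\leq2\Lambda(a+\|Qf\xi\|)$. By Eq.(\ref{split}), the average of $\|Qf\xi\|^2$ over the eigenmodes is at most $1/N$. Together with Eq.(\ref{one}), this yields
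\begin{equation}\label{spread}
\sigma\equiv\|(f-f_0)\sqrt\rho\|\leq2\Lambda\left(a+N^{-1/2}\right),\qquad\Big|\int f\rho'\Big|\leq n\sigma.
\end{equation}

\subsection{Modes with nearly the same density}

The density $|\chi|^2$ determines the polynomial $\chi$ up to a phase and the reflection of its zeros in the unit circle. This is the familiar ambiguity of one-dimensional phase retrieval \cite{grohs}. In \ref{app_zeros} we prove the following quantitative version. For each normalized $\chi\in V$ there are at most $(2n)^n$ complex lines in $V$ such that every $\tilde\chi\in V$ obeys
\begin{equation}\label{retrieval}
\big\||\tilde\chi|-|\chi|\big\|\leq\epsilon\leq{\textstyle\frac12}\quad\Longrightarrow\quad\mathrm{dist}(\tilde\chi,\mathrm{lines})\lesssim_M\epsilon^{\frac2{2M-1}}.
\end{equation}

Take $\chi$ from Eq.(\ref{good}). For at least half of the values $v\in[-\frac18,\frac18]$ we have $\ell_\chi^2(v)\leq128M/N$. The modulus of $Pe^{ivf}\chi$ differs from $|\chi|$ by at most $\ell_\chi(v)$ in norm. By Eq.(\ref{retrieval}), there is thus a set $W\subset[-\frac18,\frac18]$ of length $\gtrsim_M1$ such that all the unit vectors $e^{ivf}\chi$, $v\in W$, lie within a distance $\lesssim_M\eta$ of the same line. Their overlaps then satisfy
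\begin{equation*}
\fl1-\big|\langle e^{iv'f}\chi|e^{ivf}\chi\rangle\big|^2=\int\!\!\!\int|\chi(\varphi_1)|^2|\chi(\varphi_2)|^2\big[1-\cos\big((v-v')y\big)\big]\lesssim_M\eta^2,
\end{equation*}
where $y=f(\varphi_1)-f(\varphi_2)$.

We average this inequality over $v,v'\in W$. Fix $v'$, $y\neq0$ and $0<\tau\leq1$. The values $v\in[-\frac18,\frac18]$ for which $(v-v')y$ is within $\tau\min(|y|,1)$ of a multiple of $2\pi$ have total length at most $C\tau$. For a small $\tau$ depending only on $M$, they cover at most half of $W$. The average of the square bracket is therefore $\gtrsim_M\min(y^2,1)$. Choosing a suitable $\varphi_2$ and setting $f_0=f(\varphi_2)$, we get
\begin{equation*}
\int|\chi|^2\min\big((f-f_0)^2,1\big)\lesssim_M\eta^2.
\end{equation*}

Let $a=K_M\eta\leq1$ and $E=\{|f-f_0|>a\}$. If the constant $K_M$ is large enough, then $\|\chi1_E\|<1/\Lambda$, and Eq.(\ref{remez}) forces $|E|<\frac12$. Equation (\ref{spread}) now gives $|\int f\rho'|\lesssim_M\eta$. Hence $F\lesssim_MN^{2-2/(2M-1)}$, which is Eq.(\ref{res2}).

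\section{Number of wells needed for the Heisenberg limit}
\label{many}

According to Eq.(\ref{res1}), about $\ln N$ wells suffice to come within a constant factor of $\Delta\theta_{HL}$. To show that they are necessary, we need a bound whose constant does not depend on $M$. We keep the normalization $\Delta^2A\leq1$ and set
\begin{equation*}
L=\big\lfloor\lambda N^{1/(2M+12)}\big\rfloor,
\end{equation*}
where $\lambda$ is a small absolute constant. If $L=0$, Eq.(\ref{res3}) follows from the Heisenberg limit. We therefore assume that $L\geq1$, so that $N\geq\lambda^{-2M-12}$, and prove that $|\int f\rho'|\leq Cn/L$.

\subsection{Reduction to a bounded weight}

For a normalized mode $\chi$, define $Y_s=b_w(f-s)\chi$. Equations (\ref{moments}) and (\ref{planch}) give $\int ds\,\|Y_s\|^2=1$ and
\begin{equation}\label{Ys}
\int ds\,\|(f-s)Y_s\|^2=\frac{\pi^2}{4w^2},\qquad\int ds\,\|QY_s\|^2\leq2\epsilon_\chi^2(w).
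\end{equation}
Take $w=\frac18$, $\chi$ from Eq.(\ref{good}), and $a=16\pi\Lambda$. Suppose that for every $s$ we had $|f-s|>a$ on at least half of the circle. Equation (\ref{remez}), applied to $PY_s$, would give
\begin{equation*}
\|Y_s\|\leq2\Lambda\big(\|QY_s\|+\|(f-s)Y_s\|/a\big).
\end{equation*}
Taking the $L^2$ norm in $s$, we would get $1\leq2\Lambda\sqrt{128M/N}+\frac12$, which is false for small $\lambda$. So Eq.(\ref{spread}) applies with some $f_0$ and gives $\sigma\leq C^n$. A constant added to $f$ changes neither the slope nor the leakage, so we set $f_0=0$.

Let $g$ be $f$ clipped to the interval $[-B,B]$. In \ref{app_clip} we show that
\begin{equation}\label{tail}
\Big|\int(f-g)\rho'\Big|\leq C^nB^{-1/3}.
\end{equation}
We choose $B=(C^nL)^3\geq1$, so that this error is at most $1/L$. It remains to bound $\int g\rho'$. Define $S(\chi)=\int g\,(|\chi|^2)'$. This is the expectation value of a traceless operator on $V$, and Eq.(\ref{anti}) below gives
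\begin{equation}\label{avg}
\int g\rho'=\Big(1+\frac MN\Big)\int d\mu(\chi)\,S(\chi).
\end{equation}

\subsection{Bound on the slope}

Two properties of a single mode are proved in \ref{app_slope}. For every normalized $\chi$ and $w>0$,
\begin{eqnarray}
|S(\chi)|\leq n\Big(\frac2w+6B\,\epsilon_\chi(w)\Big),\label{weak}\\
\epsilon_\chi(Lw)\leq2M(4eL)^M\epsilon_\chi(w).\label{turan}
\end{eqnarray}
The first says that the slope is small if the leakage stays small over a long range of $v$. The second says that the leakage cannot grow faster than the $M$-th power of this range.

Let $w_0=(BL)^{-1/2}$ and $w_0\leq w\leq1$. By Eq.(\ref{husimi}), we have $\epsilon_\chi^2(w)\leq MBL/N$ outside a set of modes of probability at most $16w^2$. For such modes Eq.(\ref{turan}) gives
\begin{equation*}
6B\,\epsilon_\chi(Lw)\leq\frac{C^nL^{M+5}}{\sqrt N}\leq\frac{C^n\lambda^{M+6}}L\leq\frac1L,
\end{equation*}
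provided that $\lambda$ is small enough. Using Eq.(\ref{weak}) with $Lw$ in place of $w$, we conclude that
\begin{equation*}
\mu\Big\{|S|>\frac{3n}{Lw}\Big\}\leq16w^2\qquad\mathrm{for}\quad w_0\leq w\leq1.
\end{equation*}
Moreover, $|S|\leq nB$ always holds, by Eq.(\ref{one}). Integrating the tail of the distribution, we find
\begin{equation*}
\int d\mu\,|S|\leq\frac{3n}L+\frac{48n}L+16w_0^2\,nB=\frac{67n}L.
\end{equation*}
Since $M\leq N$, Eqs (\ref{tail}) and (\ref{avg}) give $|\int f\rho'|\leq Cn/L$. Hence $F\leq Cn^2N^{2-1/(M+6)}$, which is Eq.(\ref{res3}).

\section{Conclusions}

We have found the optimal scaling of phase estimation from the density of a multi-well interference pattern. With $M$ wells it is $\Delta\theta\sim N^{-(2M-2)/(2M-1)}$. For two wells, this shows that no state and no choice of the weight improves on the exponent $2/3$ of \cite{chps12}. Every additional well improves the exponent, because it deepens the dark fringe and allows stronger squeezing before the noise of the position measurement dominates. Of the order of $\ln N$ wells are necessary and sufficient for the Heisenberg limit. High-order correlation functions can thus be replaced by a small number of extra modes.

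We have not optimized the constants. The bounds (\ref{res1}) and (\ref{res3}) agree up to an absolute factor for $M\geq\sqrt{\ln N}$, but we have not determined how the prefactor depends on $M$ for $1\ll M\ll\sqrt{\ln N}$. The results refer to many repetitions and to ideal detection. As in other interferometers, the loss of a fixed fraction of the atoms would eventually restore the shot-noise scaling \cite{escher}.

\appendix

\section{Modes of the squeezed state}
\label{app_modes}

Here we prove Eq.(\ref{modes}). In the mode $\chi_0$, the variable $t$ has the probability density $1/[\pi Z(1+t^2)^{n+1}]$, which is at most $|t|^{-2n-2}/\pi Z$. Put $\gamma^2=2\sqrt n\,T^{-2n-1}$. Then $\|1_{|t|>T}\chi_0\|\leq\gamma$. For $r\leq n$ we use $t^r\chi_0\in V$ to get
\begin{equation*}
\|Qf^r\chi_0\|^2\leq\|(t^r-f^r)\chi_0\|^2\leq\frac2{\pi Z}\int_T^\infty dt\,t^{2r-2n-2}\leq\gamma^2T^{2r}.
\end{equation*}
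For $r>n$,
\begin{equation*}
\|f^r\chi_0\|^2\leq\frac2{\pi Z}\left[\int_0^Tdt\,t^{2r-2n-2}+T^{2r}\int_T^\infty dt\,t^{-2n-2}\right]\leq\gamma^2T^{2r}.
\end{equation*}
Thus $\|Qf^r\chi_0\|\leq\gamma T^r$ for all $r$.

The vectors $e_r=Pf^r\chi_0-\hat f^r\chi_0$ satisfy $e_0=0$ and $e_{r+1}=\hat fe_r+PfQf^r\chi_0$. Since $|f|\leq T$, induction gives $\|e_r\|\leq r\gamma T^r$. It follows that
\begin{equation*}
\|(f^r-\hat f^r)\chi_0\|\leq(r+1)\gamma T^r,\qquad\|Qf\hat f^r\chi_0\|\leq(r+2)\gamma T^{r+1}.
\end{equation*}
Summing the exponential series for $|v|T\leq n$, we obtain
\begin{equation*}
\|\chi_v-e^{ivf}\chi_0\|\leq(n+1)e^n\gamma,\qquad\|Qf\chi_v\|\leq(n+2)e^n\gamma T.
\end{equation*}
Both parts of Eq.(\ref{modes}) follow, because $\delta=(n+2)e^n\gamma$.

\section{Leakage of typical modes}
\label{app_husimi}

Let $d\chi$ be the invariant probability measure on the unit sphere of $V$, multiplied by ${N+n\choose n}$. Then $\int d\chi\,(|\chi\rangle\langle\chi|)^{\otimes N}$ is the projector onto the symmetric part of $V^{\otimes N}$ \cite{harrow}. The Husimi distribution is $d\mu=|\langle\chi^{\otimes N}|\Xi\rangle|^2d\chi$. The same identity for $N+1$ atoms gives, for an operator $h$ on $V$ and a symmetric $\Theta\in V^{\otimes N}$,
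\begin{equation}\label{anti}
\int d\chi\,\langle\chi|h|\chi\rangle\,|\langle\chi^{\otimes N}|\Theta\rangle|^2=\frac{\langle\Theta|\sum_ih_i+\mathrm{Tr}\,h|\Theta\rangle}{N+M}.
\end{equation}

We shift $f$ so that $\langle A\rangle=0$. This leaves the leakage unchanged and gives $\|A\Xi\|\leq1$. Define $\Phi_v(\chi)=\langle\chi^{\otimes N}|e^{-ivA}|\Xi\rangle$. Since $\int d\chi\,|\partial_v\Phi_v|^2\leq\|A\Xi\|^2$, we have
\begin{equation*}
\int d\chi\,\sup_{|v|\leq w}|\Phi_v-\Phi_0|^2\leq w\int_{-w}^wdv\int d\chi\,|\partial_v\Phi_v|^2\leq2w^2.
\end{equation*}
Let $G$ be the set of modes for which $|\Phi_v-\Phi_0|\leq|\Phi_0|/2$ whenever $|v|\leq w$. Its complement has $\mu$-probability at most $8w^2$.

Fix $|v|\leq w$, and put $K=Pe^{ivf}P$ and $h=1-K^\dagger K$ on $V$. Then $0\leq h\leq1$ and $\ell_\chi^2(v)=\langle\chi|h|\chi\rangle$. Also, $\Phi_v=\langle\chi^{\otimes N}|\Theta\rangle$ with $\Theta=(K^\dagger)^{\otimes N}\Xi$. By the polar decomposition, $K^\dagger$ equals $(1-h)^{1/2}$ times a unitary operator. Therefore
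\begin{equation*}
\langle\Theta|\sum_ih_i|\Theta\rangle\leq\Big\|\Big(\sum_ih_i\Big)\prod_i(1-h_i)\Big\|\leq\sup_{y\geq0}ye^{-y}\leq1.
\end{equation*}
On $G$ we have $|\Phi_0|\leq2|\Phi_v|$, so Eq.(\ref{anti}) gives
\begin{equation*}
\int_Gd\mu\,\ell_\chi^2(v)\leq\frac{4(1+M)}{N+M}\leq\frac{8M}N.
\end{equation*}
We average over $v$ and apply the Markov inequality. The part of $G$ on which $\epsilon_\chi^2(w)>M/(Nw^2)$ has probability at most $8w^2$, and Eq.(\ref{husimi}) follows.

\section{Stability of the zeros}
\label{app_zeros}

Here we prove Eq.(\ref{retrieval}). We regard each $p\in V$ as a polynomial in $z=e^{i\varphi}$ with $n$ zeros on the Riemann sphere. Let $H_p$ be the polynomial of degree at most $2n$ that equals $z^n|p|^2$ on the unit circle. Its zeros are those of $p$ and their reflections $r\mapsto1/\bar r$. For the normalized mode $\chi$,
\begin{equation*}
H_\chi(z)=\beta\prod_{i=1}^n(z-r_i)(1-\bar r_iz),\qquad|r_i|\leq1,\qquad4^{-n}\leq\beta\leq1.
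\end{equation*}

Let $r$ be a zero of $H_{\tilde\chi}$ with $|r|\leq1$, and suppose that $d=\min_i|r-r_i|>0$. Define
\begin{equation*}
y=\max(d,1-|r|),\qquad h=\prod_i(y+|r-r_i|)\geq y^n.
\end{equation*}
We have $|r-r_i|\geq(d/2y)(y+|r-r_i|)$. In addition, $|1-\bar r_ir|$ is at least $|r-r_i|$ and at least $1-|r|$, so it is at least $(y+|r-r_i|)/2$. Therefore
\begin{equation}\label{low}
|H_\chi(r)|\gtrsim_Mh^2(d/y)^n.
\end{equation}

Let $I$ be an arc of length $y$ centered at a point of the circle nearest to $r$. All its points are within $2y$ of $r$, so $|\chi|\lesssim_Mh$ on $I$. Hence
\begin{equation*}
\int_I|H_\chi-H_{\tilde\chi}|\leq\epsilon\,\big(2\|\chi1_I\|+\epsilon\big)\lesssim_M\epsilon h\sqrt y+\epsilon^2.
\end{equation*}
We can thus find $2n+1$ points of $I$, at mutual distances $\gtrsim_My$, where $|H_\chi-H_{\tilde\chi}|\lesssim_M(\epsilon h\sqrt y+\epsilon^2)/y$. By Lagrange interpolation the same bound holds at $r$, where $H_{\tilde\chi}$ vanishes.

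Comparison with Eq.(\ref{low}) gives $X^2(d/y)^n\lesssim_MX+1$, with $X=h\sqrt y/\epsilon$. Since $d\leq y$, this implies $X(d/y)^n\lesssim_M1$. Using $h\geq y^n$, we arrive at
\begin{equation*}
d^{\,n+1/2}\leq d^n\sqrt y\lesssim_M\epsilon.
\end{equation*}

Reflection preserves the chordal distance on the sphere. Every zero of $\tilde\chi$ is therefore within a chordal distance $\lesssim_M\epsilon^{2/(2n+1)}$ of one of the points $r_i$, $1/\bar r_i$. Write $\tilde\chi=\tilde c\prod_i(\beta_iz-\alpha_i)$ with $|\alpha_i|^2+|\beta_i|^2=1$. By compactness the norm of the product is $\gtrsim_M1$, and $\|\tilde\chi\|\leq\frac32$, so $|\tilde c|\lesssim_M1$. Moving each zero to the nearest of these $2n$ points thus changes $\tilde\chi$ by $\lesssim_M\epsilon^{2/(2n+1)}$. The resulting polynomial lies on one of at most $(2n)^n$ lines determined by $\chi$.

\section{Large values of the weight}
\label{app_clip}

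To prove Eq.(\ref{tail}), put $R=\sqrt\rho$ and $E=\{|f|>B\}$. Then $\int_ER^2\leq\sigma^2/B^2$ and
\begin{equation*}
\Big|\int(f-g)\rho'\Big|\leq2\sigma\Big(\int_ER'^2\Big)^{1/2}.
\end{equation*}
Every $p\in V$ obeys $\sup|p|\leq\sqrt M\|p\|$. Applying this to $\xi'-in\xi/2$ for the eigenmodes $\xi$ of the one-body density matrix, we get $|R'|\leq M^{3/2}$.

Let $\tau=B^{-2/3}$. The trigonometric polynomial $\rho$ has at most $2n$ intervals of monotonicity, so the total variation of $R$ on the set $\{R\leq\tau\}$ is at most $2n\tau$. The part of $E$ where $R>\tau$ has size at most $\sigma^2/(B\tau)^2$. Thus
\begin{equation*}
\int_ER'^2\leq2nM^{3/2}\tau+\frac{M^3\sigma^2}{B^2\tau^2}\leq C^nB^{-2/3},
\end{equation*}
where we used $\sigma\leq C^n$. This gives Eq.(\ref{tail}).

\section{Slope and leakage of a single mode}
\label{app_slope}

We first prove Eq.(\ref{weak}). With $Y_s=b_w(f-s)\chi$, define $\varrho=\int ds\,|PY_s|^2$, which is a trigonometric polynomial of degree at most $n$. Since $\int ds\,|Y_s|^2=|\chi|^2$, Eq.(\ref{Ys}) gives $\int|\varrho-|\chi|^2|\leq2\sqrt2\,\epsilon_\chi(w)$. A trigonometric polynomial $p$ of degree at most $n$ obeys the Bernstein inequality $\int|p'|\leq n\int|p|$ \cite{zygmund}. Hence
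\begin{equation*}
\Big|S(\chi)-\int g\varrho'\Big|\leq2\sqrt2\,nB\,\epsilon_\chi(w).
\end{equation*}
Let $g_s$ be the number $s$ clipped to $[-B,B]$, so that $|g-g_s|\leq\min(|f-s|,2B)$. A constant does not contribute to the integral against $(|PY_s|^2)'$. Equations (\ref{one}) and (\ref{Ys}) therefore give
\begin{eqnarray*}
\Big|\int g\varrho'\Big|&\leq&n\int ds\,\big(\|(f-s)Y_s\|+2B\|QY_s\|\big)\|Y_s\|\\
&\leq&n\Big(\frac\pi{2w}+2\sqrt2\,B\,\epsilon_\chi(w)\Big).
\end{eqnarray*}
Adding the two estimates proves Eq.(\ref{weak}).

The proof of Eq.(\ref{turan}) adapts the interpolation argument behind Tur\'an's inequalities for exponential sums \cite{turan}. Put $k=LM$, $U=e^{ivf/k}$ and $\Sigma=\sum_{j=1}^M\ell_\chi(jv/k)$. The $M+1$ vectors $PU^j\chi$, $j=0,\ldots,M$, are linearly dependent. So there is a polynomial $p$ of degree at most $M$, whose largest coefficient has modulus one, such that $\|p(U)\chi\|\leq\Sigma$.

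Write $p=p_0\prod_{i=1}^M(\beta_iz-\alpha_i)$ with $\max(|\alpha_i|,|\beta_i|)=1$. Then $|p_0|\geq2^{-M}$. On the unit circle each factor has modulus at least $|z-\zeta_i|/2$, for a suitable $\zeta_i$ with $|\zeta_i|=1$. With $\omega_r(z)=\prod_{i\leq r}(z-\zeta_i)$, we conclude that
\begin{equation*}
\|\omega_M(U)\chi\|\leq4^M\Sigma,\qquad\|Q\,\omega_r(U)\chi\|\leq2^r\Sigma\quad\mathrm{for}\quad r<M.
\end{equation*}
Newton's interpolation formula at the nodes $\zeta_i$ reads
\begin{equation*}
z^k=\sum_{r=0}^{M-1}d_r\,\omega_r(z)+d_M(z)\,\omega_M(z).
\end{equation*}
Each divided difference $d_r$, including $d_M(z)$ for $|z|=1$, is a sum of ${k\choose r}$ monomials of unit modulus. Therefore
\begin{equation*}
\ell_\chi(v)=\|QU^k\chi\|\leq4^M\Sigma\sum_{r=0}^M{k\choose r}\leq(4eL)^M\Sigma.
\end{equation*}
Finally, we take the root mean square over $|v|\leq Lw$. The $j$-th term of $\Sigma$ contributes at most $\sqrt{M/j}\,\epsilon_\chi(w)$, and $\sum_{j=1}^M\sqrt{M/j}\leq2M$. This proves Eq.(\ref{turan}).

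\section*{References}

\begin{thebibliography}{20}

\bibitem{cronin} Cronin A D, Schmiedmayer J and Pritchard D E, {\it Rev. Mod. Phys.} {\bf 81}, 1051 (2009)

\bibitem{review} Pezz\`e L, Smerzi A, Oberthaler M K, Schmied R and Treutlein P, {\it Rev. Mod. Phys.} {\bf 90}, 035005 (2018)

\bibitem{cps10} Chwede\'nczuk J, Piazza F and Smerzi A, {\it Phys. Rev.} A {\bf 82}, 051601(R) (2010)

\bibitem{cps11} Chwede\'nczuk J, Piazza F and Smerzi A, {\it New J. Phys.} {\bf 13}, 065023 (2011), arXiv:1012.3593

\bibitem{chps12} Chwede\'nczuk J, Hyllus P, Piazza F and Smerzi A, {\it New J. Phys.} {\bf 14}, 093001 (2012), arXiv:1108.2785

\bibitem{cps13} Chwede\'nczuk J, Piazza F and Smerzi A, {\it Phys. Rev.} A {\bf 87}, 033607 (2013), arXiv:1210.4772

\bibitem{glm} Giovannetti V, Lloyd S and Maccone L, {\it Nature} {\bf 412}, 417 (2001)

\bibitem{tsang} Tsang M, {\it Phys. Rev. Lett.} {\bf 102}, 253601 (2009)

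\bibitem{nazarov} Nazarov F L, {\it St. Petersburg Math. J.} {\bf 5}, 663 (1994)

\bibitem{kuzmich} Kuzmich A, Bigelow N P and Mandel L, {\it Europhys. Lett.} {\bf 42}, 481 (1998)

\bibitem{grohs} Grohs P, Koppensteiner S and Rathmair M, {\it SIAM Rev.} {\bf 62}, 301 (2020), arXiv:1901.07911

\bibitem{escher} Escher B M, de Matos Filho R L and Davidovich L, {\it Nature Physics} {\bf 7}, 406 (2011)

\bibitem{harrow} Harrow A W, {\it Preprint} arXiv:1308.6595

\bibitem{zygmund} Zygmund A, {\it Trigonometric Series} (Cambridge University Press, 1959), Vol. II, Chap. X

\bibitem{turan} Tur\'an P, {\it On a New Method of Analysis and its Applications} (Wiley, New York, 1984)

\end{thebibliography}
\end{document}
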